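\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Parallel submanifolds of products of two space forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Mendon\c ca and Tojeiro, of the parallel submanifolds of a product of two space forms. We also correct the statement in two places, both concerning extrinsic circles. The main tool is an elementary fact: a parallel bilinear form that vanishes on the tangent spaces of a parallel submanifold vanishes on its first normal spaces. A short proof of their theorem on umbilical submanifolds is added at the end.
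\end{abstract}

\section{Introduction}

An isometric immersion $f\colon M\to\bar M$ is \emph{parallel} if its second fundamental form $\alpha$ satisfies $\nabla\alpha=0$ with respect to the tangent and normal connections. When $\bar M$ is a space form, these immersions are known by the work of Ferus \cite{fe}, Backes--Reckziegel \cite{br} and Takeuchi \cite{ta}. For the other symmetric spaces of rank one, see Chapter~9 of \cite{bco}.

Mendon\c ca and Tojeiro \cite{mt} classified the parallel submanifolds of a product $\QQ$ of two space forms. Our purpose is to give a short proof of their result. As in \cite{mt}, the statement is divided according to whether there is a flat factor.

All manifolds are connected. The space form $\Q_k^n$ is $\R^n$ if $k=0$, and otherwise (a component of) the quadric $\<x,x\>=1/k$ in Euclidean or Lorentzian $(n+1)$-space. A \emph{slice} is a submanifold $\Q_{k_1}^{n_1}\times\{x_2\}$ or $\{x_1\}\times\Q_{k_2}^{n_2}$. The letter $j$ always denotes a product $j_1\times j_2$ of totally geodesic isometric embeddings $j_i\colon\Q_{k_i}^{m_i}\to\Q_{k_i}^{n_i}$. If $k_1k_2>0$, put
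$$a=\sqrt{\frac{k_2}{k_1+k_2}},\qquad b=\sqrt{\frac{k_1}{k_1+k_2}},\qquad k=\frac{k_1k_2}{k_1+k_2}$$
and
\begin{equation}\label{eq:g}
g\colon\Q_k^n\to\Q_{k_1}^n\times\Q_{k_2}^n,\qquad g(x)=(ax,bx).
\end{equation}
Each component of $g$ is a homothety onto its factor and $a^2+b^2=1$, so $g$ is a totally geodesic isometric embedding with closed image.

\begin{theorem}\label{thm:1}
If $k_1k_2\neq0$ and $m\geq2$, every parallel isometric immersion $f\colon M^m\to\QQ$ is of one of the following types:
\begin{itemize}
\item[$(i)$] $f$ maps $M$ into a slice, as a parallel immersion.
\item[$(ii)$] Locally, $M$ is a Riemannian product $M_1\times M_2$ and $f=f_1\times f_2$, with each $f_i\colon M_i\to\Q_{k_i}^{n_i}$ parallel.
\item[$(iii)$] $k_1k_2>0$ and $f=j\circ g\circ\bar f$, with $\bar f\colon M^m\to\Q_k^{m+\ell}$ parallel and $g$ given by \eqref{eq:g} for $n=m+\ell$.
\end{itemize}
The splitting in $(ii)$ is global when $M$ is complete and simply connected.
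\end{theorem}

For $k_1=k_2$ and complete $M$, this was found independently by Jentsch \cite{je}, who deduced it from his classification of the parallel submanifolds of the Grassmannian of oriented $2$-planes and of its dual.

A parallel unit speed curve is an \emph{extrinsic circle}. We call it \emph{full} if it lies in no totally geodesic submanifold of positive codimension.

\begin{theorem}\label{thm:2}
If $k_1\neq0$ and $m\geq1$, every parallel isometric immersion $f\colon M^m\to\Q_{k_1}^{n_1}\times\R^{n_2}$ is of one of the following types:
\begin{itemize}
\item[$(i)$] $f$ maps $M$ into a slice, as a parallel immersion.
\item[$(ii)$] Locally, $M$ is a Riemannian product $M_1\times M_2$ and $f=f_1\times f_2$, with $f_1\colon M_1\to\Q_{k_1}^{n_1}$ and $f_2\colon M_2\to\R^{n_2}$ parallel.
\item[$(iii)$] After replacing $M$ by its universal covering if $k_1>0$, one has $f=j\circ\Pi\circ\tilde f$. Here $\tilde f\colon M\to\R^{n_2+1}$ is parallel and $\Pi\colon\R^{n_2+1}\to\Q_{k_1}^1\times\R^{n_2}$ is the Riemannian universal covering, an isometry if $k_1<0$.
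\item[$(iv)$] Locally, $M$ is a Riemannian product $J\times N^{m-1}$, with $J\subset\R$ an interval, and $f=j\circ(\gamma\times\tilde f)$. Here $\gamma\colon J\to\Q_{k_1}^2\times\R^d$ is a full extrinsic circle, $d\in\{1,2\}$, and $\tilde f\colon N^{m-1}\to\R^{n_2-d}$ is parallel.
\end{itemize}
The splittings in $(ii)$ and $(iv)$ are global, with $J=\R$, when $M$ is complete and simply connected.
\end{theorem}

These are Theorems 1 and 2 of \cite{mt} with two changes (we always refer to the arXiv version of that paper). There, Theorem~\ref{thm:1} lacks the hypothesis $m\geq2$, and Theorem~\ref{thm:2}$(iv)$ allows only $d=1$. Example~\ref{ex:circle} shows that the statements are false without these changes. That curves must be excluded was already observed in \cite{je}. Nothing is lost by excluding them, for extrinsic circles are just the solutions of an ordinary differential equation, one for each initial point, unit velocity and curvature vector. The value $d=2$ requires $n_2\geq m+1$, so for $n_2\leq m$ Theorem~\ref{thm:2} holds as stated in \cite{mt}.

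Our proof takes place in the second osculating bundle $\Os$, the sum of the tangent bundle and the first normal bundle. Let $\pi_1,\pi_2$ be the projections onto the factors. Unless $f$ is of type $(i)$ or $(ii)$, the Codazzi equation says that one of the parallel bilinear forms
$$\<\pi_2u,\pi_2v\>-b^2\<u,v\>\quad(k_1k_2\neq0),\qquad \pi_1u\wedge\pi_1v\quad(k_2=0)$$
vanishes on $TM$. Differentiating twice (Lemma~\ref{le:main}) determines the position of $\Os$, and both theorems are read off from it. Besides the basic equations of a submanifold, we use only de Rham's theorem and existence and uniqueness for ordinary differential equations. We do not need the normal bundle criteria for reduction of codimension in Sections 4 and 6 of \cite{mt}, nor Moore's lemma. The gain is largest for $k_2=0$. There, a splitting of the ambient space, found by linear algebra, replaces the connection computations of \cite[Lemma~27]{mt} and the continuation argument that follows them.

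Several ingredients come from earlier work. The tensors $R$ and $S$ below are those of \cite{ltv}. The Codazzi step is that of \cite[Lemma~24]{mt}, written in an eigenbasis. It amounts to listing the curvature invariant subspaces, for which see also \cite[Section~3]{cly}. Lemma~\ref{le:prod} is a form of \cite[Proposition~10]{mt}. Lemma~\ref{le:red} is a form of Dombrowski's reduction theorem \cite{dom}, and the plan of applying it to $\Os$ is that of \cite{je}. The symmetric case of Lemma~\ref{le:main} recasts the argument of \cite[Lemma~18 and Corollary~23]{mt}, and the general case is close to Jentsch's proof that first normal spaces are curvature invariant \cite[Section~2.2]{je}. We prove all of these in the form needed. What we add is the common treatment of the two theorems and the use of $\pi_1\wedge\pi_1$ to split off the circle.

The last section is not needed for the results above. It shows that the same framework gives the remaining theorem stated in the introduction of \cite{mt}. Recall that $f$ is \emph{umbilical} if $\alpha=\<\,,\>\eta$ for a normal field $\eta$.

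\begin{theorem}[{\cite[Theorem 4]{mt}}]\label{thm:3}
If $m\geq3$ and $k_1+k_2\neq0$, every umbilical isometric immersion $f\colon M^m\to\QQ$ that is not totally geodesic is of one of the following types:
\begin{itemize}
\item[$(i)$] $f$ maps $M$ into a slice, as an umbilical immersion.
\item[$(ii)$] $f=(\cos\theta\,f_1,\sin\theta\,f_2)$ for a constant $\theta\in(0,\pi/2)$ and umbilical isometric immersions $f_1\colon M\to\Q^{n_1}_{k_1\cos^2\theta}$ and $f_2\colon M\to\Q^{n_2}_{k_2\sin^2\theta}$.
\item[$(iii)$] Up to the order of the factors, and after replacing $M$ by its universal covering if $k_1>0$, one has $f=j\circ\Pi\circ\tilde f$. Here $\tilde f\colon M\to\R\times\Q_{k_2}^{m+\delta}$ is umbilical, $\delta\in\{0,1\}$, and $\Pi$ is the Riemannian universal covering of $\Q_{k_1}^1\times\Q_{k_2}^{m+\delta}$.
\end{itemize}
\end{theorem}

\section{Preliminaries}

Given an isometric immersion $f\colon M\to\bar M$, we regard $TM$ as a subbundle of $f^*T\bar M$. We write $\nabla$ and $\bar\nabla$ for their connections and $A_\xi$ for the shape operators. A family of subspaces of the fibers of $f^*T\bar M$ is \emph{parallel} if it is invariant under $\bar\nabla$-parallel transport along all curves of $M$. It is then a smooth subbundle, and in particular has constant rank.

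Let $\bar M=\QQ$. We view $\pi_1$ and $\pi_2$ as orthogonal projections of $f^*T\bar M$, and as such they commute with parallel transport. For $X\in TM$, let $RX$ and $SX$ be the tangent and normal parts of $\pi_2X$. Then
$$\<\pi_2X,\pi_2Y\>=\<RX,Y\>,\qquad\<\pi_1X,\pi_1Y\>=\<(I-R)X,Y\>.$$
At a given point, choose an orthonormal basis $e_1,\dots,e_m$ with $Re_r=\lambda_re_r$. We have $0\leq\lambda_r\leq1$ and $|Se_r|^2=\lambda_r(1-\lambda_r)$. For $r\neq s$ the vectors $\pi_ie_r$ and $\pi_ie_s$ are orthogonal, so the curvature tensor of $\bar M$ satisfies
$$\bar{\mathcal R}(e_r,e_s)e_s=k_1(1-\lambda_s)\pi_1e_r+k_2\lambda_s\pi_2e_r.$$
The normal part of $\pi_1e_r$ is $-Se_r$. Hence the Codazzi equation gives
\begin{equation}\label{eq:cod}
(\nabla_{e_r}\alpha)(e_s,e_s)-(\nabla_{e_s}\alpha)(e_r,e_s)=\big((k_1+k_2)\lambda_s-k_1\big)Se_r,\qquad r\neq s.
\end{equation}
In particular, if $f$ is parallel, then
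\begin{equation}\label{eq:eig}
0<\lambda_r<1\quad\Longrightarrow\quad(k_1+k_2)\lambda_s=k_1\ \text{ for all }s\neq r.
\end{equation}

\section{Products and reduction of codimension}

The two lemmas of this section involve no curvature assumption. For immersions into $\QQ$, the hypothesis of the first one means that $S=0$.

\begin{lemma}\label{le:prod}
Let $f\colon M\to P_1\times P_2$ be an isometric immersion into a Riemannian product. Suppose that $TM=D_1\oplus D_2$ at each point, with $D_i$ tangent to $P_i$. Then, locally, $M$ is a Riemannian product $M_1\times M_2$ with $TM_i=D_i$, and $f=f_1\times f_2$ for isometric immersions $f_i\colon M_i\to P_i$. This holds globally if $M$ is complete and simply connected. If $f$ is parallel, so are $f_1$ and $f_2$.
\end{lemma}

\begin{proof}
The projections $\pi_i$ preserve $TM$ and, being symmetric, the normal bundle. The tangent part of $\bar\nabla_X\pi_iY=\pi_i\bar\nabla_XY$ is therefore $\nabla_X\pi_iY=\pi_i\nabla_XY$. So $D_1$ and $D_2$ are complementary orthogonal $\nabla$-parallel distributions. By de Rham's theorem \cite[Chapter~IV, \S\S5--6]{kn}, such distributions are tangent to the factors of a local Riemannian product decomposition, which is global if $M$ is complete and simply connected. The component of $f$ in $P_i$ has zero differential along the other factor, so $f=f_1\times f_2$. The last assertion holds because $\alpha$ is the direct sum of the second fundamental forms of $f_1$ and $f_2$.
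\end{proof}

We allow one of the $D_i$ to be zero. In that case the corresponding component of $f$ is constant, and $f(M)$ lies in a slice.

\begin{lemma}\label{le:red}
Let $f\colon M\to\bar M$ be an isometric immersion and let $L\supset TM$ be a parallel subbundle of $f^*T\bar M$. Let $\Sigma\subset\bar M$ be a closed embedded totally geodesic submanifold such that $f(x)\in\Sigma$ and $L(x)\subset T_{f(x)}\Sigma$ for some $x\in M$. Then $f(M)\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $c\colon[0,1]\to M$ be a smooth curve starting at $x$, let $\sigma=f\circ c$, and let $(E_r)$ be a $\bar\nabla$-parallel frame of $L$ along $c$. There are smooth functions $u_r(t)$ such that
$$\sigma'=\sum_ru_r(t)E_r,\qquad\bar\nabla_{d/dt}E_r=0.$$
With the $u_r$ fixed, this is a first order system for $(\sigma,(E_r))$. Since $\Sigma$ is totally geodesic, a solution of the same system in $\Sigma$ is a solution in $\bar M$. Consider the set of those $t$ for which $\sigma(t)\in\Sigma$ and all $E_r(t)$ are tangent to $\Sigma$. It is open, by local existence in $\Sigma$ and uniqueness in $\bar M$. It is also closed and contains $0$, so it is $[0,1]$.
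\end{proof}

To find $\Sigma$ we use a standard property of space forms: a linear isometric embedding $T_p\Q_c^r\to T_q\Q_c^n$ is the differential of a totally geodesic isometric embedding $\Q_c^r\to\Q_c^n$ with closed image.

\section{Parallel submanifolds}

Let $f\colon M\to\bar M$ be parallel. The first normal space $N_1$ is the span of the values of $\alpha$, and $\Os=TM\oplus N_1$. If $X$ and $Y$ are $\nabla$-parallel along a curve of $M$ with velocity $W$, then
\begin{equation}\label{eq:osc}
\bar\nabla_WX=\alpha(W,X),\qquad\bar\nabla_W\big(\alpha(X,Y)\big)=-A_{\alpha(X,Y)}W\in TM.
\end{equation}
The second equation says that $\alpha(X,Y)$ is parallel in the normal connection, so $N_1$ has constant rank. The two equations together show that $\Os$ is a parallel subbundle of $f^*T\bar M$.

\begin{lemma}\label{le:main}
Let $f\colon M\to\bar M$ be parallel, and let $\beta$ be a parallel bilinear form on $f^*T\bar M$, with values in $\R$ or in a vector bundle with connection. If $\beta$ vanishes on $TM\times TM$, then it vanishes on $N_1\times N_1$. If, in addition, $\beta$ is symmetric, then it vanishes on $\Os\times\Os$.
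\end{lemma}

\begin{proof}
Differentiating $\beta(Y,Z)=0$ in the direction $X$ gives
\begin{equation}\label{eq:d1}
\beta(\alpha(X,Y),Z)+\beta(Y,\alpha(X,Z))=0.
\end{equation}
Differentiate this in the direction $W$, using \eqref{eq:osc}. The terms containing a shape operator have two tangent arguments and vanish, so
\begin{equation}\label{eq:d2}
\beta(\alpha(X,Y),\alpha(W,Z))+\beta(\alpha(W,Y),\alpha(X,Z))=0.
\end{equation}
Now recall the braid lemma: a trilinear map that is symmetric in its first two arguments and skew in its last two is zero. Indeed, a cyclic permutation of the arguments changes its sign and has order three. By \eqref{eq:d2}, this applies to $(Y,X,W)\mapsto\beta(\alpha(X,Y),\alpha(W,Z))$ for each fixed $Z$. If $\beta$ is symmetric, then by \eqref{eq:d1} it also applies to $(X,Y,Z)\mapsto\beta(\alpha(X,Y),Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Suppose that $S\neq0$ at some point, that is, $0<\lambda_r<1$ for some $r$. Since $m\geq2$ and $k_1\neq0$, \eqref{eq:eig} gives $k_1+k_2\neq0$ and $\lambda_s=k_1/(k_1+k_2)$ for all $s\neq r$. This number lies in $[0,1]$, and it is neither $0$ nor $1$ because $k_1k_2\neq0$. Hence $k_1k_2>0$, and \eqref{eq:eig} with $r$ and $s$ exchanged shows that $R=b^2I$ at that point.

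Thus, wherever it is nonzero, the continuous function $|S|^2=\tr R(I-R)$ equals the constant $ma^2b^2$. So either $S=0$ everywhere or $R=b^2I$ everywhere. In the first case Lemma~\ref{le:prod} gives $(i)$ or $(ii)$, together with the global assertion.

In the second case, apply Lemma~\ref{le:main} to $\beta(u,v)=\<\pi_2u,\pi_2v\>-b^2\<u,v\>$. It shows that $b^{-1}\pi_2$, and hence also $a^{-1}\pi_1$, is isometric on $\Os$. Let $n=m+\ell$ be the rank of $\Os$. Fix $x\in M$, $p\in\Q_k^n$ and a linear isometry $\phi$ from
$$p^\perp=T_p\Q_k^n=T_{ap}\Q_{k_1}^n=T_{bp}\Q_{k_2}^n$$
onto $\Os(x)$. Choose $j=j_1\times j_2$ such that $j(ap,bp)=f(x)$ and the differentials of $j_1$ at $ap$ and of $j_2$ at $bp$ are $a^{-1}\pi_1\phi$ and $b^{-1}\pi_2\phi$. The differential of $j\circ g$ at $p$ is then $\phi$. So the totally geodesic submanifold $\Sigma=j(g(\Q_k^n))$ has tangent space $\Os(x)$ at $f(x)$, and $f(M)\subset\Sigma$ by Lemma~\ref{le:red}. Therefore $f=j\circ g\circ\bar f$, and $\bar f$ is parallel because $j\circ g$ is totally geodesic. This is $(iii)$.\qed

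\subsection{Proof of Theorem \ref{thm:2}}

For $k_2=0$, \eqref{eq:eig} says that if one eigenvalue of $R$ lies in $(0,1)$, then all the others equal $1$. Since $\dim\pi_1(T_xM)$ is the rank of $I-R$, we get
\begin{equation}\label{eq:rank}
\dim\pi_1(T_xM)\geq2\quad\Longrightarrow\quad S=0\text{ at }x.
\end{equation}
At such points $I-R$ is a projection and $\tr(I-R)\geq2$, while at all other points $\tr(I-R)\leq1$. By continuity, either $\dim\pi_1(TM)\geq2$ everywhere or $\dim\pi_1(TM)\leq1$ everywhere. In the first case $S=0$, and Lemma~\ref{le:prod} gives $(i)$ or $(ii)$.

In the second case, Lemma~\ref{le:main} applies to $\beta(u,v)=\pi_1u\wedge\pi_1v\in\Lambda^2f^*T\bar M$ and yields $\dim\pi_1(N_1)\leq1$. So the parallel bundle $\pi_1(\Os)$ has rank at most two. If its rank is at most one, Lemma~\ref{le:red} places $f(M)$ in a totally geodesic $\Q_{k_1}^1\times\R^{n_2}$, and lifting $f$ through $\Pi$ gives $(iii)$.

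Suppose that its rank is two. By Lemma~\ref{le:red} we may assume that $n_1=2$. Let $K=\Os\cap\ker\pi_1$, and let $L$ be the orthogonal complement of $K$ in $\Os$. Both are parallel, and $L$ has rank two. At every point, $\pi_1(TM)$ and $\pi_1(N_1)$ are distinct lines. Hence $K=(K\cap TM)\oplus(K\cap N_1)$, and $K\cap TM$ is a hyperplane of $TM$. The line of $TM$ orthogonal to this hyperplane is then orthogonal to all of $K$. Thus
\begin{equation}\label{eq:split}
TM=(L\cap TM)\oplus(K\cap TM),\qquad\dim(L\cap TM)=1.
\end{equation}
The bundle $\pi_2(L)$ is parallel in the trivial bundle $M\times\R^{n_2}$, so it is a fixed subspace $\R^d\subset\R^{n_2}$, with $d\leq2$. It is orthogonal to $K$, because $\<\pi_2u,v\>=\<u,v\>=0$ for $u\in L$ and $v\in K$. Therefore $L$ is tangent to the first factor, and $K$ to the second factor, of
$$\bar M=(\Q_{k_1}^2\times\R^d)\times\R^{n_2-d}.$$
By \eqref{eq:split}, Lemma~\ref{le:prod} applies to this product. It gives $f=\gamma\times\tilde f$, where $\gamma$ is an extrinsic circle in $\Q_{k_1}^2\times\R^d$ and $\tilde f$ is a parallel immersion into $\R^{n_2-d}$. The splitting is local in general, and global if $M$ is complete and simply connected.

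If $d=0$, we are in case $(i)$ or $(ii)$. Otherwise we are in case $(iv)$, once we check that $\gamma$ is full. Its osculating space is the part of $\Os$ tangent to the first factor, namely $L$. Let $\Sigma\subset\Q_{k_1}^2\times\R^d$ be a totally geodesic submanifold containing $\gamma$. Along $\gamma$ we have $T\Sigma\supset L$, so $\dim\pi_1(T\Sigma)=2$. By \eqref{eq:rank}, applied to $\Sigma$, the space $T\Sigma$ is invariant under $\pi_1$ and $\pi_2$. Hence it contains $\pi_1(L)\oplus\pi_2(L)$, which is the whole tangent space of $\Q_{k_1}^2\times\R^d$.\qed

\subsection{Extrinsic circles}

We now show that the two changes made to the statements of \cite{mt} are necessary.

\begin{example}\label{ex:circle}
At a point of $\Q_{k_1}^2\times\Q_{k_2}^2$, $k_1\neq0$, take an orthonormal pair $v_i,w_i$ tangent to the $i$-th factor, and set
$$v=(3v_1+4v_2)/5,\qquad w=(4w_1+3w_2)/5.$$
Let $\gamma$ be the extrinsic circle with initial velocity $v$ and curvature vector $w$, obtained by solving $\bar\nabla_{\gamma'}\gamma'=\xi$, $\bar\nabla_{\gamma'}\xi=-\gamma'$ with $\xi(0)=w$. If $v(t)$ and $w(t)$ are the parallel translates of $v$ and $w$, then $\gamma'=\cos t\,v(t)+\sin t\,w(t)$. So both $\pi_1$ and $\pi_2$ are injective on the osculating plane of $\gamma$, and
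$$|\pi_2\gamma'|^2=(16\cos^2t+9\sin^2t)/25$$
is not constant. In all cases of Theorem~\ref{thm:1} the function $\tr R$ is constant. Hence that theorem fails for $m=1$.

Now let $k_2=0$ and $m\geq1$, and consider the parallel immersion
$$f=\gamma\times\mathrm{id}\colon\R\times\R^{m-1}\to\Q_{k_1}^2\times\R^{m+1}.$$
It is not of type $(i)$ or $(ii)$ in Theorem~\ref{thm:2}, since $\tr R$ is not constant. It is not of type $(iii)$, since $\pi_1(\Os)$ has rank two. Finally, $\pi_2$ is injective on $\Os$, whereas in type $(iv)$ with $d=1$ it maps the osculating plane of the circle into a line. So $d=2$ must be allowed, for every $m$.
\end{example}

The value $d=2$ is missed in the last paragraph of the proof of \cite[Lemma~27]{mt}, where reduction of codimension places the circle in $\Q_k^2\times\R^2$, but not always in $\Q_k^2\times\R$.

\section{Umbilical submanifolds}

\begin{proof}[Proof of Theorem \ref{thm:3}]
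For $\alpha=\<\,,\>\eta$, equation \eqref{eq:cod} reads
\begin{equation}\label{eq:umb}
\nabla^\perp_{e_r}\eta=\big((k_1+k_2)\lambda_s-k_1\big)Se_r,\qquad r\neq s.
\end{equation}
We first show that $L_i=\pi_i(TM+\R\eta)$ is parallel for $i=1,2$. Averaging \eqref{eq:umb} over $s\neq r$ gives $\nabla_X^\perp\eta=S\Psi X$, for the smooth tensor
$$\Psi=\frac{k_1+k_2}{m-1}\big((\tr R)I-R\big)-k_1I.$$
Therefore
\begin{equation}\label{eq:sys}
\bar\nabla_X\pi_iY=\pi_i\nabla_XY+\<X,Y\>\pi_i\eta,\qquad\bar\nabla_X\pi_i\eta=-|\eta|^2\pi_iX+\pi_iS\Psi X,
\end{equation}
where $\pi_1S=-\pi_1R$ and $\pi_2S=\pi_2(I-R)$. Let $X_1,\dots,X_m$ be a tangent frame along a curve. By \eqref{eq:sys}, the inner products of any $\bar\nabla$-parallel field with $\pi_iX_1,\dots,\pi_iX_m,\pi_i\eta$ satisfy a homogeneous linear system with smooth coefficients. So a parallel field orthogonal to $L_i$ at one point remains orthogonal to it, and $L_i$ is parallel.

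If $S=0$ everywhere, apply Lemma~\ref{le:prod}. For a unit vector $X\in D_i$, the vector $\eta=\alpha(X,X)$ is tangent to the $i$-th factor. Since $\eta$ is not identically zero, one of the $D_i$ is zero, which is $(i)$.

Otherwise, choose $x$ at which $0<\lambda_r<1$ for some $r$. By \eqref{eq:umb} and $k_1+k_2\neq0$, the other eigenvalues have a common value $\mu$. If $0<\mu<1$, the same argument with another index in place of $r$ gives $\lambda_r=\mu$, because $m\geq3$. Thus, wherever $S\neq0$, the spectrum of $R$ is
$$(\lambda,\dots,\lambda),\qquad(\lambda,1,\dots,1)\qquad\text{or}\qquad(\lambda,0,\dots,0),\qquad0<\lambda<1.$$
By continuity of the eigenvalues, the pattern at $x$ persists near $x$.

Suppose that $R=\lambda I$ near $x$. Given $X$, take a unit vector $Y\perp X$ and transport it $\nabla$-parallelly in the direction $X$. Then
$$X(\lambda)=X\<\pi_2Y,Y\>=2\<\alpha(X,Y),\pi_2Y\>=0.$$
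The same argument applies at each point of the closed set where $R=\lambda(x)I$, so this set is open and equals $M$. Write $\lambda(x)=\sin^2\theta$. The two components of $f$, divided by $\cos\theta$ and $\sin\theta$ respectively, are isometric immersions. They are umbilical by the first equation in \eqref{eq:sys}. This is $(ii)$.

Exchanging the factors replaces $R$ by $I-R$, so it remains to consider the spectrum $(\lambda,1,\dots,1)$. Near $x$, the map $\pi_1|_{TM}$ has rank one and $\pi_2|_{TM}$ is injective. For a local unit tangent field $Y$ with $\pi_1Y=0$, \eqref{eq:sys} gives $\pi_1\eta=-\pi_1\nabla_YY$. Hence $L_1$ has rank one, while $L_2$ has rank $m+\delta$ with $\delta\in\{0,1\}$. Lemma~\ref{le:red}, applied to $L_1\oplus L_2$, places $f(M)$ in a totally geodesic $\Q_{k_1}^1\times\Q_{k_2}^{m+\delta}$. Lifting $f$ through $\Pi$ gives $(iii)$.
\end{proof}

\end{document}
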